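\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\gg{{\bf g}}
\def\ff{{\bf f}}
\def\pp{{\mathbb P}}
\def\fm{{\mathfrak m}}
\def\fF{{\mathfrak F}}
\def\fG{{\mathfrak G}}
\def\fM{{\mathfrak M}}
\def\fP{{\mathfrak P}}
\def\fD{{\mathfrak D}}
\def\cI{{\mathcal I}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\tend}{end}

\begin{document}

\begin{center}
{\Large\sc De Jonqui\`eres parametrizations\\[3pt]
by linear algebra and substitution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short elementary proofs of the four main results of Hassanzadeh and
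Simis on de Jonqui\`eres parametrizations. Their regularity formula is reduced
to the equality of the row rank and the column rank of a matrix, with no use of
spectral sequences, canonical modules or local duality. The implicit equation
and the comparison with monoid parametrizations are obtained by composing with
the inverse of the underlying Cremona map. Three of the four statements come
out slightly stronger.
\end{abstract}

\section{Introduction and notation}

Throughout, $k$ is an infinite field, $R=k[\xx]=k[x_0,\ldots,x_n]$ with
$n\geq 1$, and $\fm=(\xx)$. A Cremona map $\fG$ of $\pp^n$ and its inverse are
given by tuples $\gg=(g_0,\ldots,g_n)$ and $\gg'=(g'_0,\ldots,g'_n)$ of forms of
respective degrees $d$ and $d'$, neither tuple having a proper common factor.
We write both in the variables $\xx$. Then
\begin{equation}\label{inv}
g'_i(\gg)=C\,x_i,\qquad g_i(\gg')=D\,x_i\qquad (0\leq i\leq n)
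\end{equation}
for nonzero forms $C,D\in R$ of degree $dd'-1$, the {\em source} and {\em target
inversion factors}. By (\ref{inv}), the substitutions $\xx\mapsto\gg$ and
$\xx\mapsto\gg'$ are injective on $R$.

\begin{Definition}[\cite{HS}]
Given relatively prime nonzero forms $f,g\in R$ with $\deg g=d+\deg f$, the
associated {\em de Jonqui\`eres parametrization} is
$$\fF=(fg_0:\cdots:fg_n:g):\pp^n\dashrightarrow\pp^{n+1}.$$
Its base ideal is $J=(If,g)$, where $I=(g_0,\ldots,g_n)$.
\end{Definition}

Hassanzadeh and Simis single out four results on these maps: Theorem~2.6,
Proposition~3.2, Proposition~4.2 and Theorem~4.5 of \cite{HS}. They are proved
here, in that order, as Theorem~\ref{regularity}, Proposition~\ref{implicit},
Proposition~\ref{downgrading} and Theorem~\ref{monoid}. No result of \cite{HS}
is used. The two theorems are printed there with a few slips, which are
accounted for in Remarks~\ref{slips1} and~\ref{slips2}.

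The original proof of the regularity theorem has four ingredients: the
self-duality of $I^{\rm sat}/I$, obtained in \cite{HS0} from a
Koszul--\v Cech spectral sequence and local duality; a result of Pan and Russo
\cite{PR}; Chardin's theorem on the regularity of Tor \cite{Ch}; and the
minimality of a mapping cone. The self-duality goes back to van Straten (see
\cite{SW}, also \cite{Se}), and Huneke found a short proof of it, as a duality
into a canonical module \cite[Theorem~2.1]{EU}. However, the regularity formula
only depends on the dimensions of graded pieces, and these can be read off the
rank of one bilinear form. Each of the other three ingredients is replaced by a
few lines of direct argument.

For the remaining results, \cite{HS} starts from the birationality of $\fF$,
finds the implicit equation, builds a monoid parametrization $\fM$ from it, and
then compares the two Rees ideals through two separate computations. We begin
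instead with the composite $\fF\circ\fG^{-1}$, which is visibly a monoid
parametrization. This gives the implicit equation at once, and the two
computations become one tautology, valid for every rational map. Generators of
the Rees ideal of a monoid parametrization were found by Cortadellas Ben\'{\i}tez
and D'Andrea \cite{CD}. The later papers \cite{RS} and \cite{We} also
concentrate on the case where the underlying Cremona map is the identity.

Besides basic commutative algebra and the elementary properties of local
cohomology, we use two textbook facts (see \cite[Corollary~20.19, Chapter~21 and
Appendix~4]{E}). Write $\indeg M$ and $\tend M$ for the least and greatest
degrees in which a graded module $M$ is nonzero, with $\indeg 0=+\infty$ and
$\tend 0=-\infty$, so that $\reg M=\max_i\{\tend H^i_\fm(M)+i\}$.

\begin{itemize}
\item[(F1)] If $0\to M'\to M\to M''\to 0$ is an exact sequence of finitely
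generated graded $R$-modules, then
$$\reg M''\leq\max\{\reg M,\ \reg M'-1\},\qquad
\reg M'\leq\max\{\reg M,\ \reg M''+1\}.$$
Also, $\reg\mathfrak a=\reg(R/\mathfrak a)+1$ for a nonzero proper homogeneous
ideal $\mathfrak a$.
\item[(F2)] (Macaulay) Let $E$ be a polynomial ring over $k$ in $r$ variables
modulo a regular sequence of $r$ forms of degree $d$, and let $s=r(d-1)$. Then
$\tend E=s$, $\dim_kE_s=1$, and the multiplication pairings
$E_i\times E_{s-i}\to E_s$ are perfect.
\end{itemize}

Section~\ref{sreg} treats the regularity, Section~\ref{simp} the implicit
equation, and Section~\ref{srees} the Rees equations. The last two sections do
not depend on Section~\ref{sreg}.

\section{Regularity of the base ideals}\label{sreg}

\subsection{A rank count}

The bilinear form in the next proof is the classical one behind the
Cayley--Bacharach theorem (see \cite{EGH}). Working modulo a regular sequence
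is the usual first step in linkage arguments.

\begin{Lemma}\label{rank}
Let $A=R/(\alpha)$, where $\alpha$ is a regular sequence of $n$ forms of degree
$d$. Let $h\in A_d$, $M=A/hA$ and $s=n(d-1)$. For every integer $j$:
\begin{enumerate}
\item[{\rm (a)}] $\dim_k H^1_\fm(M)_j=\dim_k(0:_Ah)_{s-1-j}$.
\item[{\rm (b)}] $\dim_k H^0_\fm(M)_j=\dim_k H^0_\fm(M)_{s+d-1-j}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a linear form $\ell$ regular on $A$. Let $V$ be the degree zero part of
$A[1/\ell]$, filtered by the subspaces $V_j=\ell^{-j}A_j\simeq A_j$. The
associated graded ring is $A/\ell A$, to which (F2) applies. Hence $V=V_s$, and
multiplication followed by projection onto $V/V_{s-1}\simeq k$ is a symmetric
bilinear form $\langle\ ,\ \rangle$ on $V$. It satisfies
$$V_j^{\perp}=V_{s-1-j}\quad\text{for all } j.$$
Indeed, $\supset$ is clear, and if $v\in V_i\setminus V_{i-1}$ with $i\geq s-j$,
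then (F2) provides $u\in V_{s-i}\subset V_j$ with $\langle u,v\rangle\neq0$.
In particular the form is nondegenerate. So, for $\eta=h/\ell^d$, one has
$(\eta V)^\perp=0:_V\eta$.

Since $A/\ell A$ has finite length, $H^0_\fm(M)$ and $H^1_\fm(M)$ are the kernel
and the cokernel of $M\to M[1/\ell]$. In degree $j$ this is the natural map
$V_j/\eta V_{j-d}\to V/\eta V$. Therefore
$$H^0_\fm(M)_j\simeq(V_j\cap\eta V)/\eta V_{j-d},\qquad
H^1_\fm(M)_j\simeq V/(V_j+\eta V).$$

(a) This follows from
$(V_j+\eta V)^\perp=V_{s-1-j}\cap(0:_V\eta)\simeq(0:_Ah)_{s-1-j}$.

(b) The restriction of the form to $\eta V\times V_{s-1-j}$ has left kernel
$V_j\cap\eta V$ and right kernel $V_{s-1-j}\cap(0:_V\eta)$. Computing its rank
on either side gives
$\dim\eta V-\dim(V_j\cap\eta V)=\dim\eta V_{s-1-j}$. Thus
$$\dim H^0_\fm(M)_j=\dim\eta V-\dim\eta V_{s-1-j}-\dim\eta V_{j-d}.$$
Replacing $j$ by $s+d-1-j$ interchanges the last two terms.
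\end{proof}

\subsection{The case of finitely many base points}

In this subsection $I$ is any ideal minimally generated by $n+1$ forms of degree
$d\geq1$, and $I^{\rm sat}=I:\fm^\infty$. As before, $f,g$ are relatively prime
nonzero forms with $\deg g=d+\deg f$, and $J=(If,g)$.

\begin{Theorem}\label{regularity}
Assume $\dim R/I\leq1$, and let $\alpha$ be a maximal regular sequence of
$d$-forms in $I$.
\begin{enumerate}
\item[{\rm (1)}] $\reg(R/I)$ is the larger of
$$(n+1)(d-1)-\indeg\frac{I^{\rm sat}}{I}\qquad\text{and}\qquad
n(d-1)-\indeg\frac{(\alpha):I}{(\alpha)}.$$
\item[{\rm (2)}] If $I$ is the base ideal of a Cremona map of degree $d\geq2$,
then $\reg(R/I)\leq n(d-1)-1$.
\item[{\rm (3)}] $\reg(R/J)\leq\reg(R/I)+\deg f+\deg g-1$, and equality holds if
$I:g=I$.
\item[{\rm (4)}] $\reg(R/(I:g))\leq\reg(R/I)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) If $\dim R/I=0$, then $I=(\alpha)$, both initial degrees are $0$, and (F2)
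gives the formula. If $\dim R/I=1$, then $\alpha$ has $n$ terms and
$I=(\alpha,h)$ for some $d$-form $h$. Apply Lemma~\ref{rank}, in which now
$M=R/I$, $H^0_\fm(M)=I^{\rm sat}/I$ and $0:_Ah=((\alpha):I)/(\alpha)$. By (b) and
(a), the two displayed numbers are $\tend H^0_\fm(M)$ and $\tend H^1_\fm(M)+1$.

\smallskip

(2) Note that $d'\geq2$, since the inverse of a linear map is linear. Let
$u\in I^{\rm sat}$ be a nonzero form, say $x_i^Nu\in I$ for all $i$. Substituting
$\gg'$ for $\xx$ and using (\ref{inv}), we see that $D$ divides
$(g'_i)^N\,u(\gg')$ for all $i$. The $g'_i$ have no common factor, so $D$ divides
the nonzero form $u(\gg')$. Hence $d'\deg u\geq dd'-1$, which forces
$\deg u\geq d$. Thus the first number in (1) is at most $n(d-1)-1$. Moreover
$1\notin I^{\rm sat}$, so $\dim R/I=1$ and $(\alpha)\neq I$. Then $(\alpha):I$ is a
proper ideal, and the second number is at most $n(d-1)-1$ too.

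\smallskip

(4) Put $M=R/I$ and $L=R/(I:g)$. Multiplication by $g$ embeds $L(-\deg g)$ in
$M$, so $\tend H^0_\fm(L)\leq\tend H^0_\fm(M)$. The kernel of the surjection
$M\to L$ has dimension at most $1$, so $H^1_\fm(M)$ maps onto $H^1_\fm(L)$. There
is no higher local cohomology.

\smallskip

(3) Put $\rho=\reg I\geq1$ and $e=\deg f+\deg g$. As $f$ and $g$ are relatively
prime, the maps $c\mapsto(cg,-cf)$ and $(u,v)\mapsto uf+vg$ form an exact
sequence
$$0\to(I:g)(-e)\to I(-\deg f)\oplus R(-\deg g)\to J\to0.$$
The middle term has regularity less than $\rho+e$. The left term has regularity
at most $\rho+e$, by (4) or trivially if $I:g=R$, and exactly $\rho+e$ if
$I:g=I$. By (F1), $\reg J\leq\rho+e-1$, with equality if $I:g=I$.
\end{proof}

\begin{Remark}\label{slips1}
In \cite[Theorem~2.6]{HS}, item (4) carries the hypothesis
$\reg(R/I)\leq\deg g-2$, which is thus superfluous. The last quotient in (1) is
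printed there with denominator $I$. The argument it refers to in \cite{HS0} has
$(\alpha)$, and $I$ need not be contained in $(\alpha):I$. The condition $d\geq2$
in (2) appears only in the proof in \cite{HS}. It is necessary, since $R/I=k$
when $d=1$.
\end{Remark}

\section{The passage to the implicit equation}\label{simp}

From now on $\fG$ is a Cremona map, $\ff=(fg_0,\ldots,fg_n,g)$ and
$\yy=(y_0,\ldots,y_n)$. Set
$$\Delta=\gcd\big(g(\gg'),\,f(\gg')D\big),\qquad
h_\delta=\frac{g(\gg')}{\Delta},\qquad
h_{\delta-1}=\frac{f(\gg')D}{\Delta},$$
where $\delta=d'\deg g-\deg\Delta$. The last two forms are nonzero and
relatively prime, of degrees $\delta$ and $\delta-1$. By (\ref{inv}),
\begin{equation}\label{key}
\ff(\gg')=\Delta\cdot(h_{\delta-1}x_0,\ldots,h_{\delta-1}x_n,h_\delta).
\end{equation}
In other words, $\fF\circ\fG^{-1}$ is the monoid parametrization
$$\fM=(h_{\delta-1}x_0:\cdots:h_{\delta-1}x_n:h_\delta).$$

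\begin{Proposition}\label{implicit}
The implicit equation of both $\fF$ and $\fM$ is
$$F=h_\delta(\yy)-y_{n+1}h_{\delta-1}(\yy).$$
Consequently,
$\deg F=d'\deg g-\deg\Delta=d'\deg f+\deg D+1-\deg\Delta\leq d'\deg g$.
\end{Proposition}

\begin{proof}
Since $\xx\mapsto\gg'$ is injective, (\ref{key}) shows that the same forms vanish
on $\fF$ and on $\fM$. They generate a prime ideal of height at most one, because
the first $n+1$ coordinates of $\fM$ define the identity of $\pp^n$. This ideal
contains $F$, whose value on $\fM$ is
$h_{\delta-1}^{\,\delta}h_\delta-h_\delta h_{\delta-1}^{\,\delta}=0$. Finally, $F$
is irreducible, being linear in $y_{n+1}$ with relatively prime coefficients. So
it generates the ideal.
\end{proof}

\section{The passage to the Rees equations}\label{srees}

The {\em Rees ideal} $\cI_\fP$ of a rational map
$\fP=(p_0:\cdots:p_m):\pp^n\dashrightarrow\pp^m$ is the kernel of the $R$-algebra
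map $R[Y]=R[y_0,\ldots,y_m]\to R[t]$, $y_i\mapsto p_it$. It presents the Rees
algebra of $(p_0,\ldots,p_m)$. It is a prime ideal, meets $R$ in zero, and is
generated by the biforms $H(\xx;Y)$ such that $H(\xx;p_0,\ldots,p_m)=0$. This
condition is unaffected when the $p_i$ are multiplied by a common nonzero form.
Hence $\cI_\fP$ depends only on the map $\fP$.

\subsection{Downgraded equations}

Let $Q$ be a biform of positive degree in $\xx$, written as
$Q=\sum_{i=0}^nx_iQ_i$ with biforms $Q_i$ of one bidegree. Following \cite{HS},
call $\sum_{i=0}^ng'_i(\yy)Q_i$ a {\em downgrading} of $Q$.

Fix any nonempty set of biforms $\sum_{i=0}^{n+1}q_iy_i$ coming from syzygies of
$\ff$ with $q_{n+1}\neq0$. Let $\fD\subset R[\yy,y_{n+1}]$ be the ideal generated
by $\cI_\fG$, by these biforms and by their successive downgradings.

\begin{Proposition}\label{downgrading}
$\cI_\fF$ is a minimal prime of $\fD$. In fact,
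$\cI_\fF=\fD:(g_0q_{n+1})^\infty$ for each of the chosen syzygies.
\end{Proposition}

\begin{proof}
As $(fg_0:\cdots:fg_n)=\fG$, we have $\cI_\fG\subset\cI_\fF$. By (\ref{inv}), a
downgrading of $Q$ takes on $\ff$ the value $f^{d'}C\,Q(\xx;\ff)$, as observed in
\cite[Section~1.2]{RS}. Hence $\fD\subset\cI_\fF$.

Now invert $w=g_0q_{n+1}$. The ideal $\fD$ contains the forms $g_0y_i-g_iy_0$
$(i\leq n)$ and $\sum q_iy_i$. So a biform $H$ is congruent modulo $\fD$ to some
$ry_0^b$ with $r\in R[1/w]$. If $H\in\cI_\fF$, evaluation on $\ff$ gives $r=0$.
Since $w$ lies outside the prime $\cI_\fF$, this proves
$\cI_\fF=\fD:w^\infty$. A prime between $\fD$ and $\cI_\fF$ avoids $w$, and
therefore equals $\cI_\fF$.
\end{proof}

\subsection{Comparison with the monoid parametrization}

For an ideal $\mathcal A\subset R[Y]$, let $\mathcal A(\fG)$ be the ideal
generated by the polynomials $H(\gg;Y)$ with $H\in\mathcal A$.

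\begin{Lemma}\label{compose}
For every rational map $\fP:\pp^n\dashrightarrow\pp^m$ and every Cremona map $\fG$
with source inversion factor $C$,
$$\cI_{\fP\circ\fG}=\cI_\fP(\fG):C^\infty.$$
\end{Lemma}

\begin{proof}
Substituting $\gg$ for $\xx$ in an identity $H(\xx;p_0,\ldots,p_m)=0$ shows that
\begin{equation}\label{taut}
\cI_\fP(\fG)\subset\cI_{\fP\circ\fG}.
\end{equation}
The right side is a prime not containing $C$, so it contains
$\cI_\fP(\fG):C^\infty$.

Conversely, let $H\in\cI_{\fP\circ\fG}$ be a biform of degree $a$ in $\xx$. By
(\ref{taut}) for the maps $\fP\circ\fG$ and $\fG^{-1}$, we have
$H(\gg';Y)\in\cI_\fP$. Hence $C^aH=H(\gg'(\gg);Y)\in\cI_\fP(\fG)$.
\end{proof}

The identity in the last line is also the closing step in \cite{HS}.

By Proposition~\ref{implicit}, $h_\delta$ and $h_{\delta-1}$ can be read off the
implicit equation $F$. So $\fM$ is the monoid parametrization associated with
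$F$.

\begin{Theorem}\label{monoid}
The de Jonqui\`eres parametrization $\fF$ and the monoid parametrization $\fM$
are related as follows.
\begin{enumerate}
\item[{\rm (a)}] Their implicit equations coincide.
\item[{\rm (b)}] $\fF=\fM\circ\fG$.
\item[{\rm (c)}] $\cI_\fF=\cI_\fM(\fG):C^\infty$ and
$\cI_\fM=\cI_\fF(\fG^{-1}):D^\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Item (a) is in Proposition~\ref{implicit}. By (\ref{key}),
$\fM=\fF\circ\fG^{-1}$, which gives (b). Item (c) is Lemma~\ref{compose} for the
pairs $(\fM,\fG)$ and $(\fF,\fG^{-1})$, since $D$ is the source inversion factor of
$\fG^{-1}$.
\end{proof}

\begin{Remark}\label{slips2}
The printed form of \cite[Theorem~4.5]{HS} differs from the above in three
places. In each, the proof given there works with the present version.

First, the composite in (b) is written $\fG\circ\fM$.

Second, the last coordinate of $\fM$ is written $-h_\delta$. This would change
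its implicit equation to $F(\yy,-y_{n+1})$.

Third, $D$ is placed in $k[\yy]$ instead of $k[\xx]$. Read literally, this makes
the second equality of (c) false whenever $d'\geq2$. Indeed, in that case
$\cI_\fF(\fG^{-1})\subset\mathfrak a:=(F)+(\xx)^2$. The quotient by $\mathfrak a$
is free on $1,x_0,\ldots,x_n$ over the domain $k[\yy,y_{n+1}]/(F)$, which
contains $k[\yy]$. So $\mathfrak a:D(\yy)^\infty=\mathfrak a$, and this ideal does
not contain $x_0y_1-x_1y_0\in\cI_\fM$.
\end{Remark}

\end{document}
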